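\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\xvec}{\mathbf{x}}
\newcommand{\yvec}{\mathbf{y}}
\newcommand{\zvec}{\mathbf{z}}
\newcommand{\pvec}{\mathbf{p}}
\newcommand{\bvec}{\mathbf{b}}
\newcommand{\eps}{\epsilon}
\newcommand{\Red}{\mathcal{R}}
\newcommand{\Cyc}{\mathcal{C}}

\title{Almost global synchronization in a neural network model with symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the all-to-all connected, balanced excitatory-inhibitory rate network without self-connections when the global coupling strength $g$ is large. Parker and Barreiro reported, largely on numerical evidence, that with four excitatory cells per inhibitory cell this network has one stable periodic orbit and no stable fixed points. We prove the stronger statement that almost every solution converges to the synchronous periodic orbit, and we determine the population sizes $n_E>n_I\ge2$ for which this happens. Apart from two small networks that we leave undecided, it happens if and only if $(2n_E-1)^2(2n_I-3)>3(2n_I-1)^3$. The critical ratio $n_E/n_I$ thus tends to $\sqrt3$ as the network grows. When the inequality is reversed and $n_I\ge4$, there are at least $2n_I$ stable periodic orbits that are not synchronous. We also show that every equilibrium is unstable beyond an explicit value of $g$, which lies below the Hopf bifurcation of the origin.
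\end{abstract}

\section{Introduction}

A network of many neurons can produce activity with very few degrees of freedom. The extreme case is a synchronous rhythm, in which all cells of the same type follow one periodic signal. Symmetry in the connections often guarantees that such a rhythm exists. It does not tell us whether the network will find the rhythm from an arbitrary initial state.

Firing-rate models are a standard setting for this question. With random connections they pass from rest to chaos as the coupling is increased \cite{SCS}, and the spectrum of the connectivity matrix is also understood when excitation and inhibition are balanced \cite{RA}. Barreiro, Kutz, and Shlizerman \cite{BKS} found that removing self-connections from a balanced network produces periodic solutions, and they traced these to the permutation symmetry of the mean connectivity.

Parker and Barreiro \cite{PB} then described the bifurcations of the symmetric network as the coupling strength $g$ grows. Their main conclusion for all-to-all coupling is that, for large $g$, a single stable periodic orbit remains and no fixed point is stable. They showed that a synchronous periodic orbit exists, and that the equilibria on the primary branches are eventually unstable. The uniqueness and stability of the orbit, the instability of the other equilibria, and the absence of further attractors were supported by numerical continuation and timestepping. To our knowledge, they have not been proved since.

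Here, we prove these statements and show that the synchronous orbit attracts almost every initial condition. We then let the ratio of excitatory to inhibitory cells vary, and find the exact point at which this conclusion fails. Below that point, the network can settle into oscillations in which one inhibitory cell stays apart from the rest, even when the synchronous orbit is stable.

\section{Mathematical model}\label{sec:model}

The network has $n_E$ excitatory cells and $n_I$ inhibitory cells, where $n_E>n_I\ge2$. We write $N=n_E+n_I$ and $\alpha=n_E/n_I$. As in \cite[Section 5]{PB}, the activities $\xvec\in\R^N$ satisfy
\begin{equation}\label{eq:model}
\dot\xvec=-\xvec+\frac1{\sqrt N}H\tanh(g\xvec),\qquad
H_{ij}=\begin{cases}0,& j=i,\\ \mu,& j\ne i,\ j\text{ excitatory},\\ -\alpha\mu,& j\neq i,\ j\text{ inhibitory},\end{cases}
\end{equation}
with $\mu>0$. The case studied in \cite{PB} is $\alpha=4$. The system is equivariant under $\xvec\mapsto-\xvec$ and under permutations within each population. The origin has a pitchfork bifurcation at $g_0$ and a Hopf bifurcation at $g_H$ \cite{BKS,PB}, where
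\[
g_0=\frac{\sqrt N}{\alpha\mu},\qquad g_H=\frac{2\alpha}{\alpha-1}\,g_0 .
\]

We call a solution \emph{synchronous} if all excitatory activities agree and all inhibitory activities agree. The behavior for large $g$ depends on three numbers,
\begin{equation}\label{eq:Theta}
\Theta=\frac{2n_E-1}{2n_I-1},\qquad
\Theta_s=(2n_I-1)^{1/(n_I-1)},\qquad
\Theta_c=\sqrt{\frac{3(2n_I-1)}{2n_I-3}} .
\end{equation}
We have $\Theta_s=\Theta_c$ for $n_I=2,3$. For $n_I\ge4$ we have $\Theta_s<\Theta_c$, since $7^{2/3}<21/5$ and since $\Theta_s^2\le3$ when $n_I\ge5$.

\begin{theorem}\label{thm:main}
Fix $n_E>n_I\ge2$ and $\mu>0$. For all sufficiently large $g$, system \eqref{eq:model} has exactly one synchronous periodic orbit $\Cyc$, and the following hold.
\begin{enumerate}[(i)]
\item If $\Theta>\Theta_c$ and $(n_E,n_I)\ne(8,4)$, then the basin of attraction of $\Cyc$ is an open set whose complement in $\R^N$ has Lebesgue measure zero.
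\item If $\Theta<\Theta_c$, then no periodic orbit attracts almost every solution. If in addition $n_I\ge4$, there are at least $2n_I$ asymptotically stable periodic orbits other than $\Cyc$.
\item $\Cyc$ is asymptotically stable if $\Theta>\Theta_s$, and unstable if $\Theta<\Theta_s$.
\end{enumerate}
\end{theorem}

In case (i), no compact invariant set disjoint from $\Cyc$ can be stable. Since $\Theta>\alpha$ and $\Theta_c\le3$, this case contains every network with $\alpha\ge3$, and hence the networks of \cite{PB}. The equality $\Theta=\Theta_c$ reads $(2n_E-1)^2(2n_I-3)=3(2n_I-1)^3$. It forces $2n_I-3$ to divide $3$, and its only solution is $(n_E,n_I)=(5,2)$. Parts (i) and (ii) therefore decide every network except $(5,2)$ and $(8,4)$.

We first rescale the model (section \ref{sec:simple}) and treat its equilibria (section \ref{sec:equil}). We then prove Theorem \ref{thm:main} in section \ref{sec:large}. The longer calculations are in the appendices.

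\section{Model simplification}\label{sec:simple}

Let $n=n_I$, $a=1/\alpha\in(0,1)$, and $\eps=g_0/g$. We set $\zvec=g\xvec=(u_1,\dots,u_{n_E},v_1,\dots,v_n)$, and use a prime for the derivative in $\tau=t/\eps$. Then \eqref{eq:model} becomes
\begin{equation}\label{eq:full}
\begin{aligned}
u_i'&=-\eps u_i+a\sum_{k\ne i}\tanh u_k-\sum_k\tanh v_k,\\
v_j'&=-\eps v_j+a\sum_{k}\tanh u_k-\sum_{k\ne j}\tanh v_k .
\end{aligned}
\end{equation}
Since $an_E=n$, the coupling terms in each equation total at most $2n-a$ in absolute value. Every solution therefore enters the cube $B=[-2n/\eps,2n/\eps]^N$ and stays there. In $B$, each coordinate has speed at most $4n$.

Differences between cells of the same type satisfy
\begin{equation}\label{eq:diff}
\begin{aligned}
(u_i-u_k)'&=-\eps(u_i-u_k)-a(\tanh u_i-\tanh u_k),\\
(v_j-v_k)'&=-\eps(v_j-v_k)+(\tanh v_j-\tanh v_k).
\end{aligned}
\end{equation}
By the first equation, the excitatory cells synchronize \cite[Lemma 3]{BKS}. Thus every $\omega$-limit set lies in $\Red\cap B$, where $\Red$ is the invariant subspace on which all $u_i$ have a common value $u$. By the second, the inhibitory cells never change their order, although the coupling pushes them apart.

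It is convenient to use $\sigma(w)=1+\tanh w$, whose derivative is $\sech^2w=\sigma(w)(2-\sigma(w))$. With $\eta=\sigma(u)$ and $\sigma_j=\sigma(v_j)$, the reduced system on $\Red$ is
\begin{equation}\label{eq:red}
u'=-\eps u+a+(n-a)\eta-\sum_k\sigma_k,\qquad
v_j'=-\eps v_j-1+n\eta-\sum_{k\ne j}\sigma_k .
\end{equation}
We will also use the constants
\begin{equation}\label{eq:Lambda}
\Lambda_\ell=(2\ell+1)^{1/\ell},\qquad \log\Lambda_\ell=\int_0^2\frac{ds}{1+\ell s}.
\end{equation}
The integral shows that $\log\Lambda_\ell$ is decreasing and convex in $\ell$. We note that $\Lambda_1=3$ and $\Lambda_{n-1}=\Theta_s$.

\section{Stability of equilibria}\label{sec:equil}

In \cite[Section 5.7]{PB}, the trace of the Jacobian is used to show that the primary branches are unstable as $g\to\infty$. If we take the trace on a smaller subspace, we can treat all equilibria at once and obtain an explicit bound.

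\begin{proposition}\label{prop:equil}
If
\[
g>g_E:=\frac{3\alpha(2\alpha+1)}{3\alpha^2-1}\,g_0,
\]
then every equilibrium of \eqref{eq:model} has an eigenvalue with positive real part.
\end{proposition}

\begin{proof}
The hypothesis says that $3\eps<(3-a^2)/(2+a)$. In particular $\eps<1$, so the origin, which has the eigenvalue $1-\eps$, is unstable. Consider any other equilibrium. It lies in $\Red$, and by odd symmetry we may take $u\ge0$. With $r=\tanh u$ and $S=nr-\sum_j\tanh v_j$, the equations are
\[
S=\eps u+ar\ge0,\qquad \eps v_j-\tanh v_j=S .
\]
The function $\eps v-\tanh v$ vanishes at $0$ and is strictly convex for $v>0$, so all positive $v_j$ are equal. Each $v_j\le0$ satisfies $-\tanh v_j\ge S$. Cells of both kinds are present. Indeed, if all $v_j>0$, then all $v_j>u$, which gives $S<0$. If all $v_j\le0$, then $S\ge nr+nS$, which forces $S=0$ and leads back to the origin.

Group the inhibitory cells by their values. There are $q\ge2$ groups, with sizes $n_i$ and with values $r_i$ of $\tanh v$, and exactly one $r_i$ is positive. The subspace of $\Red$ on which each group is synchronized is invariant. The trace of the Jacobian on this subspace is
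\begin{align*}
&(n-a)(1-r^2)-\sum_{i}(n_i-1)(1-r_i^2)-(q+1)\eps\\
&\qquad=\sum_i\left[n_i(r_i-r)^2+1-r_i^2\right]-2rS-a(1-r^2)-(q+1)\eps .
\end{align*}
Each bracket is at least $1+r^2-2rr_i$. This is at least $(1-r)^2$ for the positive group, and at least $1+r^2+2rS$ for every other group. The trace is therefore at least
\[
(1-r)^2+(1+a)r^2+1-a+(q-2)(1-\eps)-3\eps\ \ge\ \frac{3-a^2}{2+a}-3\eps>0 . \qedhere
\]
\end{proof}

We note that $g_E<g_H$ for every $\alpha>1$, so there are no stable equilibria by the time the origin has its Hopf bifurcation. For $\alpha=4$ we have $g_E=\frac{108}{47}g_0$, for all $N$. Since the origin is stable for $g<g_0$, the bound has the correct order in $N$.

\section{Behavior of solutions for large $g$}\label{sec:large}

We now fix $n_E$ and $n_I$ and let $\eps\to0$. First, we show that almost every solution is drawn into a large oscillation, in which the two populations change sign in turn. Next, we find the periodic orbits named in Theorem \ref{thm:main}. Finally, we show that if $\Theta>\Theta_c$, each oscillation reduces the differences between the inhibitory cells relative to the amplitude. In this section, constants depend only on $n_E$ and $n_I$, and $o(1)$ denotes a quantity that tends to $0$ with $\eps$, uniformly over the solutions being considered.

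\subsection{Onset of large oscillations}

While the excitatory cells are unsaturated, they synchronize much faster than the flow contracts volume. Only a null set of solutions can do this forever.

\begin{proposition}\label{prop:escape}
Let $R>0$ and suppose that $N\eps<(n-a)\sech^2R$. For almost every $\zvec\in\R^N$, the set $\omega(\zvec)$ contains a point with $|u|\ge R$.
\end{proposition}

\begin{proof}
Let $\Phi_\tau$ be the flow of \eqref{eq:full}, and let $Z$ be the compact set of points in $B$ whose forward orbits satisfy $|u_i|\le R$ for all $i$. There are no self-connections, so the divergence of \eqref{eq:full} is $-N\eps$, and $\vol\Phi_\tau(Z)=e^{-N\eps\tau}\vol Z$. By \eqref{eq:diff}, points of $\Phi_\tau(Z)$ satisfy $|u_i-u_1|\le2Re^{-a\tau\sech^2R}$ for $i=2,\dots,n_E$. They also lie in $B$. Since $a(n_E-1)=n-a$,
\[
\vol Z\le C_{\eps,R}\exp\left(N\eps\tau-(n-a)\tau\sech^2R\right),
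\]
where $C_{\eps,R}$ does not depend on $\tau$. Hence $\vol Z=0$. A solution starting outside the null set $\bigcup_{k\ge0}\Phi_{-k}(Z)$ has $\max_i|u_i|>R$ at arbitrarily late times.
\end{proof}

A \emph{half cycle} is a solution of \eqref{eq:red} in $B$ with $u(0)=0$ and $m:=\min_jv_j(0)>0$, followed until the next zero $T$ of $u$. We call $m$ its initial amplitude and $\hat m=-\max_jv_j(T)$ its final amplitude. We use the same terms for its image under $\zvec\mapsto-\zvec$. The following proposition is proved in Appendix \ref{app:half}.

\begin{proposition}\label{prop:half}
There are positive constants $R_1,c_0,c,C$ such that, for small $\eps$, the compact set
\[
\Sigma=\{\zvec\in\Red\cap B:\ u=0,\ \min_jv_j\ge c_0/\eps\}
\]
has the following properties.
\begin{enumerate}[(i)]
\item Every solution in $\Red\cap B$ that has $|u|\ge R_1$ at some time later reaches $\Sigma$.
\item Every point of $\Sigma$ starts a half cycle that ends on $-\Sigma$, with $T\le C/\eps$ and
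\begin{equation}\label{eq:amp}
e^{\eps T}\hat m\ge(\Theta-o(1))\,m .
\end{equation}
\item This half cycle contains an interval $J=[\tau_0,\tau_1]$ on which $u\le-c/\eps$. All $v_j\ge c/\eps$ on $[0,\tau_0]$, and all $v_j\le-c/\eps$ on $[\tau_1,T]$.
\end{enumerate}
\end{proposition}

We record one consequence. Let $w$ be a fixed convex combination of the $v_j$, and let $L=\eps^{-1/2}$. On $J$ we have $\eta=o(1)$, so $w'\le-\eps w-\frac12$ by \eqref{eq:red}. Thus $w$ passes through $[-L,L]$ exactly once, monotonically, during a subinterval of $J$ of length at most $8L$. We call this subinterval the \emph{window} of $w$. Since $T\le C/\eps$,
\begin{equation}\label{eq:window}
\int_{\{|w|>L\}}\sech^2w\,d\tau=o(1),\qquad \eps\int_0^T|w|\sech^2w\,d\tau=o(1).
\end{equation}

\subsection{Periodic solutions}

When the inhibitory cells form one group, or two well-separated groups, the return map has an explicit limit as $\eps\to0$. This gives the next two propositions (see Appendix \ref{app:periodic} for the calculations). Periods are measured in the original time $t$.

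\begin{proposition}\label{prop:sync}
For small $\eps$ there is exactly one synchronous periodic orbit $\Cyc$, and it attracts every synchronous point of $\Sigma$. As $\eps\to0$, its period tends to $2\log\Theta$. Its nontrivial Floquet multipliers are $\rho_1$, $\rho_E$, and $\rho_I$, with multiplicities $1$, $n_E-1$, and $n_I-1$, and
\[
\rho_1\to\frac1{\Theta^2},\qquad
\rho_E\to\frac{(2n_E-1)^{-2/(n_E-1)}}{\Theta^2},\qquad
\rho_I\to\frac{\Theta_s^2}{\Theta^2}.
\]
\end{proposition}

By uniqueness, $\Cyc$ is the orbit called the $\beta=\infty$ limit cycle in \cite{PB}. As a check, the product of the limiting multipliers is $\Theta^{-2N}$, as Liouville's formula requires.

\begin{proposition}\label{prop:solitary}
Suppose that $n\ge4$ and $\Theta<\Theta_c$. For small $\eps$ there is an asymptotically stable periodic orbit of \eqref{eq:full} on which $v_1=\dots=v_{n-1}<v_n$. Its period tends to $2\log\Theta_c$.
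\end{proposition}

Permutations and the odd symmetry give $2n$ distinct copies of this orbit. For example, $(n_E,n_I)=(9,5)$ has $\Theta_s^2=3$, $\Theta^2=289/81$, and $\Theta_c^2=27/7$. Counting $\Cyc$, this network has at least eleven stable periodic orbits for all large $g$.

\subsection{Differences between inhibitory cells}\label{sec:gaps}

Consider a half cycle starting on $\Sigma$, and label the cells so that $v_1\le\dots\le v_n$. Fix a nonzero \emph{gap} $d=d_k=v_{k+1}-v_k$. The $\ell=n-k$ cells above the gap change sign after those below it, and we say that they \emph{trail} the gap. By \eqref{eq:diff}, $d'=(\chi-\eps)d$, where $\chi=(\sigma_{k+1}-\sigma_k)/d$. We define
\[
D(\tau)=\exp\int_0^\tau\chi=\frac{e^{\eps\tau}d(\tau)}{d(0)},\qquad G=D(T),
\]
and call $G$ the \emph{growth factor} of the gap. It follows from \eqref{eq:amp} that
\begin{equation}\label{eq:ratio}
\frac{d(T)}{\hat m}\le\frac{G}{\Theta-o(1)}\cdot\frac{d(0)}m .
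\end{equation}
We therefore need a bound on $G$ that holds for gaps of every size.

\begin{proposition}\label{prop:gap}
A gap with $\ell$ trailing cells has $G\le\Lambda_\ell+o(1)$.
\end{proposition}

\begin{proof}
Let $\bar\sigma$ and $\psi$ be the averages of $\sigma(w)$ and $w\sech^2w$ over $w\in[v_k,v_{k+1}]$. We note that $\chi$ is the average of $\sech^2w$. Let $b=\sum_{j\ne k,k+1}\sigma_j$. When we differentiate $\bar\sigma d=\int_{v_k}^{v_{k+1}}\sigma(w)\,dw$ along \eqref{eq:red}, the terms $\sigma_k\sigma_{k+1}$ cancel:
\[
(\bar\sigma d)'=\sigma_{k+1}v_{k+1}'-\sigma_kv_k'=-\eps(\bar\sigma+\psi)d-(1+b-n\eta)\chi d .
\]
Since $d'=(\chi-\eps)d$, we obtain the exact identity
\begin{equation}\label{eq:identity}
\bar\sigma'=-(1+\bar\sigma+b-n\eta)\chi-\eps\psi .
\end{equation}
The cells $k+2,\dots,n$ give $b\ge(\ell-1)\bar\sigma$. Therefore, on $J$,
\[
(1-o(1))\chi\le\frac{-\bar\sigma'}{1+\ell\bar\sigma}+\eps|\psi| .
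\]
Across $J$, the average $\bar\sigma$ goes from $2-o(1)$ to $o(1)$. Applying \eqref{eq:window} to $w=v_k+\xi d$ and averaging over $\xi\in[0,1]$ shows that $\eps\int_J|\psi|=o(1)$, and that the integral of $\chi$ outside $J$ is $o(1)$. Integrating over $J$ and using \eqref{eq:Lambda} gives the result.
\end{proof}

In the next half cycle the cells change sign in the opposite order, so $d_k$ has $k$ trailing cells. Its growth factor over a full cycle is thus at most $\Lambda_k\Lambda_{n-k}+o(1)$. For the two outer gaps, this is too weak to reach the threshold $\Theta_c^2$. The loss occurs because the bound $\Lambda_{n-1}$ is approached by small gaps, while the bound $\Lambda_1$ is approached by large gaps once the middle cells have synchronized. Appendix \ref{app:outer} makes this tradeoff precise and proves the following.

\begin{proposition}\label{prop:outer}
Let $n\ge5$, and let a solution start on $\Sigma$ with $v_1<v_2=\dots=v_{n-1}\le v_n$. The product of the growth factors of $d_1$ over the next two half cycles is at most $U_n+o(1)$, where $U_5=4.39$, $U_6=3.98$, and $U_n=\Theta_c^2$ for $n\ge7$.
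\end{proposition}

By odd symmetry, the same bound holds for $d_{n-1}$ if the solution starts on $-\Sigma$.

\subsection{Convergence to the synchronous limit cycle}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Uniqueness and part (iii) follow from Proposition \ref{prop:sync}. For $n\ge4$, part (ii) follows from Proposition \ref{prop:solitary}. Now let $n\le3$ and $\Theta<\Theta_c=\Theta_s$. A periodic orbit that attracts almost every solution must coincide with its images under permutations. Since the flow preserves the order of the cells, it must be synchronous, and so it is $\Cyc$. But $\Cyc$ is hyperbolic with $\rho_I>1$, so its stable manifold has measure zero. This proves (ii).

For (i), we first compare the full-cycle growth factors with $\Theta^2$. By convexity of $\log\Lambda_\ell$, we have $\Lambda_k\Lambda_{n-k}\le3\Lambda_{n-1}$ for every gap, and $\Lambda_k\Lambda_{n-k}\le\sqrt5\,\Lambda_{n-2}$ for the inner gaps $2\le k\le n-2$. For the outer gaps we use $3\Lambda_{n-1}$ when $n\le4$, and $U_n$ when $n\ge5$. We claim that these bounds are less than $\Theta^2$.

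For $n=2$, the bound is $9=\Theta_c^2$. For $3\le n\le7$, the claim is checked in Table \ref{tab}, using the fact that $n_E$ is an integer. For $n\ge8$, we have $U_n=\Theta_c^2$. Write $\Theta_c^2=3\nu$, where $\nu=(2n-1)/(2n-3)$ satisfies $\log\nu\ge1/(n-1)$. Then
\[
\log\frac{\Lambda_{n-2}}{\nu}\le\frac{\log(2n-3)-1}{n-2}+\frac1{(n-1)(n-2)}<0.285<\log\frac3{\sqrt5},
\]
since the middle expression is largest at $n=8$. Hence $\sqrt5\,\Lambda_{n-2}<\Theta_c^2$, which proves the claim.

By Propositions \ref{prop:escape} and \ref{prop:half}(i), the set $\Omega=\omega(\zvec)\cap\Sigma$ is nonempty for almost every $\zvec\in\R^N$. It is compact, and the return map over two half cycles sends it into itself. Take any point of $\Omega$. By \eqref{eq:ratio} and the claim, when $\eps$ is small, the ratio $d_k/m$ for each inner gap contracts by a fixed factor at every return. Since $m\le2n/\eps$, the inner gaps tend to zero. Passing to a limit point, we obtain a point of $\Omega$ whose inner gaps vanish.

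The inner gaps remain zero along the orbit of this point, so the same argument now applies to its outer gaps. For $d_{n-1}$ we apply it at the visits to $-\Sigma$; the conclusion carries over to $\Sigma$ because $G$ is bounded. Thus $\Omega$ contains a synchronous point. By Proposition \ref{prop:sync}, the closed invariant set $\omega(\zvec)$ contains $\Cyc$. Since $\Theta>\Theta_c\ge\Theta_s$, the orbit $\Cyc$ is asymptotically stable in $\R^N$. Its basin is therefore open and contains $\zvec$.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\toprule
$n$ & least $n_E$ in case (i) & $\Theta^2$ is at least & inner gaps & outer gaps\\
\midrule
3 & 7 & 6.76 & none & 6.71\\
4 & 9 & 5.89 & 5 & 5.74\\
5 & 10 & 4.45 & 4.28 & 4.39\\
6 & 12 & 4.37 & 3.88 & 3.98\\
7 & 13 & 3.69 & 3.62 & 3.55\\
\bottomrule
\end{tabular}
\caption{Bounds on the full-cycle growth factors for small networks. Values of $\Theta^2$ are rounded down, and the bounds are rounded up.}
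\label{tab}
\end{table}

\section{Discussion}

In this paper, we determined when strong coupling synchronizes the balanced all-to-all network from almost every initial state. The outcome depends on two competing effects. Once the common decay is factored out, each half cycle multiplies the amplitude by at least $\Theta$ in the limit of large $g$. It also multiplies the gaps between the inhibitory cells, which repel one another as they change sign. A single cell lying far from the rest has its gap multiplied by $3$ and by $(2n_I-1)/(2n_I-3)$ in alternate half cycles. The product of these factors is $\Theta_c^2$, and this configuration sets the threshold. As $N\to\infty$ with $\alpha$ fixed, $\Theta\to\alpha$, $\Theta_s\to1$, and $\Theta_c\to\sqrt3$. For a large network at sufficiently large $g$, synchrony is therefore stable whenever $\alpha>1$, but it competes with other attractors if $\alpha<\sqrt3$.

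\subsection{Relationship to other work}

The model, the reduction to $\Red$, and the splitting of the linearization by groups of cells come from \cite{BKS,PB}. Symmetry breaking among the inhibitory cells of small rate networks is also studied in \cite{FCP}, and conditions for stable synchrony of excitatory cells coupled to one inhibitory cell are given in \cite{Erm}. For a single threshold-linear excitatory-inhibitory pair, almost global convergence to a limit cycle is characterized in \cite{NPC}; that result concerns a planar system.

The limit $g=\infty$ is a Glass network. The fractional linear return maps in Appendix \ref{app:periodic}, and the use of their eigenvectors to find periodic orbits, are due to Glass and Pasternack \cite{GP} (see also \cite{Edw}). Coombes et al.\ \cite{CLST} observed that the stability of synchrony in Heaviside networks depends on the order in which the cells cross threshold, and cautioned against identifying such networks with limits of continuous ones. For that reason, we estimate the gaps directly in the smooth system, using \eqref{eq:identity}. The use of volume to prove convergence of almost every solution is in the spirit of Rantzer \cite{Ran}. The orbits in Proposition \ref{prop:solitary} resemble the solitary states of coupled oscillators \cite{MPR}.

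\subsection{Future directions}

The networks $(5,2)$ and $(8,4)$ remain undecided. In the first, $\rho_I\to1$. In the second, $\Cyc$ is stable, but our gap bounds exceed $\Theta^2$. Unlike Proposition \ref{prop:equil}, Theorem \ref{thm:main} gives no explicit lower bound on $g$, and we do not locate the pitchfork of limit cycles found numerically in \cite{PB}. It would be interesting to know whether $g\ge C(\alpha)g_0$ suffices for all large $N$ when $\alpha>\sqrt3$. Finally, we have not treated the clustered networks of \cite{PB}, where the corresponding question is whether almost every solution converges to an equilibrium.

\appendix

\section{Half cycles: detailed calculations}\label{app:half}

Here we prove Proposition \ref{prop:half}. All solutions lie in $\Red\cap B$, and $C$ denotes a constant depending only on $n_E$ and $n_I$. Let $\kappa=\frac12\min(a,1-a)\le\frac14$, and define $K>0$ by $n\sigma(-K)=\kappa$. The following facts can be read off from \eqref{eq:red}.
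\begin{enumerate}[(a)]
\item If $u\le-K$, then $v_j'\le-\eps v_j-\frac12$ for all $j$.
\item If $u\le0$ and all $v_j\le-K$, then $u'\ge a/2$.
\item If $-\kappa/\eps\le u\le-K$ and $u'\ge0$, then $\sum_k\sigma_k\le a+2\kappa\le1$, so all $v_j\le0$.
\item If $-\kappa/\eps\le u\le0$ and all $v_j\ge K$, then $u'\le2\kappa-n\le-1$.
\end{enumerate}

\begin{lemma}\label{lem:return}
Let $R_0=512n^2K/a$. Suppose that $R_0\le R\le\kappa/\eps$ and $u(\tau_0)\le-R$. Then $u$ reaches $-R/2$ at a first time $\tau_1>\tau_0$, and reaches $0$ at a first time $T\le\tau_0+C/\eps$. On $[\tau_1,T]$ we have $u'\ge a/2$ and $v_j\le-R/(64n)$ for all $j$.
\end{lemma}

\begin{proof}
As long as $u\le-R/2$, fact (a) drives all $v_j$ below $-1/(4\eps)\le-K$ within time $C/\eps$, after which (b) applies. Since $u\ge-2n/\eps$, it follows that $\tau_1\le\tau_0+C/\eps$.

Let $\tau_*$ be the last time before $\tau_1$ at which $u=-R$. Then $u'(\tau_*)\ge0$, so all $v_j(\tau_*)\le0$ by (c). The speed bound gives $\tau_1-\tau_*\ge R/(8n)$. By (a), $v_j'\le-\frac14$ whenever $u\le-K$ and $v_j\ge-R$. Hence $v_j\le-R/(32n)$ at $\tau_1$, and this persists while $u\le-K$. By (b), $u$ rises to $-K$ with speed at least $a/2$.

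In the next $2K/a$ units of time, each $v_j$ changes by at most $8nK/a\le R/(64n)$. It therefore stays below $-R/(64n)\le-K$, and (b) carries $u$ to $0$. Finally, $T-\tau_1\le R/a\le C/\eps$.
\end{proof}

Now start with $u(0)=0$ and $m=\min_jv_j(0)$ large, and put $R=\kappa m/(2n)\le\kappa/\eps$. In the rest of this appendix, $o(1)$ refers to $m\to\infty$, uniformly in $\eps$ and in the solution. For $0\le\tau\le R$ we have $v_j\ge m-4nR\ge m/2$. By (d), $u$ reaches $-R$ at a first time $\tau_0\le R$, and Lemma \ref{lem:return} applies. The half cycle thus exists, has $T\le C/\eps$, and consists of three stages:
\begin{equation}\label{eq:stages}
\begin{aligned}
&u\le-\tau,\quad v_j\ge m/2 &&\text{on }[0,\tau_0],\\
&u\le-R/2 &&\text{on }J=[\tau_0,\tau_1],\\
&u\le-a(T-\tau)/2,\quad v_j\le-R/(64n) &&\text{on }[\tau_1,T].
\end{aligned}
\end{equation}

By (a), each $v_j$ has exactly one zero $T_j$ in $[0,T]$. It lies in $J$, and $v_j\ge(T_j-\tau)/2$ on $[\tau_0,T_j]$. Let
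\[
s_j=\int_0^{T_j}e^{\eps\tau}d\tau,\qquad s=\int_0^Te^{\eps\tau}d\tau .
\]
Since $(e^{\eps\tau}v_j)'\ge-(2n-1)e^{\eps\tau}$, we have $s\ge s_j\ge m/(2n-1)$. The bounds $e^{\eps\tau}\le C$, $\eta\le2e^{2u}$, and $2-\sigma_j\le2e^{-2v_j}$, together with \eqref{eq:stages}, give
\[
\int_0^Te^{\eps\tau}\eta\,d\tau\le C+2e^{-R}s=o(s),\qquad
\int_0^{T_j}e^{\eps\tau}(2-\sigma_j)\,d\tau\le C=o(s).
\]
Integrating $(e^{\eps\tau}u)'$ over $[0,T]$ now yields $(a+o(1))s\ge2\sum_ks_k$. Integrating the inequality $(e^{\eps\tau}v_j)'\le e^{\eps\tau}(n\eta-1)$ over $[T_j,T]$ yields
\[
e^{\eps T}|v_j(T)|\ge(1-o(1))s-s_j\ge(2\alpha-o(1))\sum_ks_k-s_j .
\]
Every $s_k$ has a positive coefficient on the right, so the right side is at least
\[
(2\alpha n-1-o(1))\frac m{2n-1}=(\Theta-o(1))m .
\]
This is \eqref{eq:amp}. The middle expression is also at least $(1-a/2-o(1))s\ge s/2$. Since $e^{\eps T}=1+\eps s$, the two lower bounds combine to give
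\begin{equation}\label{eq:recursion}
\frac1{\hat m}=\frac{1+\eps s}{e^{\eps T}\hat m}\le\frac\gamma m+2\eps,\qquad \gamma=\frac2{1+\Theta}<1,
\end{equation}
whenever $m\ge M$, for some constant $M$.

Let $c_0=(1-\gamma)/4$ and $R_1=\max(R_0,64nM)$, and take $\eps\le\min(c_0/M,\kappa/R_1)$. By \eqref{eq:recursion}, each of the conditions $m\ge M$ and $m\ge c_0/\eps$ passes from one half cycle to the next. This gives (ii), and \eqref{eq:stages} gives (iii). If $|u|\ge R_1$ at some time, then by Lemma \ref{lem:return} and odd symmetry, the solution later begins a half cycle with $m\ge M$. Iterating \eqref{eq:recursion} gives $\limsup1/m\le\eps/(2c_0)$, which proves (i).

\section{Periodic solutions: detailed calculations}\label{app:periodic}

\paragraph{The limiting return map.}
We restrict \eqref{eq:red} to a subspace on which the inhibitory cells form one or two groups, and use one coordinate for each group. In the variables $\yvec=\eps\zvec$ and $t$, the system has the form $\dot\yvec=F(\yvec)=-\yvec+W\tanh(\yvec/\eps)$, with $W$ constant. The limiting system has $\sgn\yvec$ in place of $\tanh(\yvec/\eps)$.

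Start the limiting system with excitatory coordinate $0$, with $n-\ell$ inhibitory cells at $p_1>0$, and with $\ell$ inhibitory cells at $p_1+p_2>p_1$. Put $Y=e^t\yvec$ and $s=e^t-1$. While the excitatory coordinate $Y_0$ is negative,
\[
\frac{dY_0}{ds}=a-2\,\#\{k:Y_k>0\},\qquad
\frac{dY_j}{ds}=-1-2\,\#\{k\ne j:Y_k>0\},
\]
where $j$ and $k$ range over the inhibitory cells. The two groups cross zero at $s_1=p_1/(2n-1)$ and $s_2=s_1+p_2/(2\ell-1)$. From then on, both have velocity $-1$, and their separation is $(2\ell+1)(s_2-s_1)$. The coordinate $Y_0$ returns to zero at $s_3=2\alpha[(n-\ell)s_1+\ell s_2]$, when the trailing group is at $-(s_3-s_2)$. The half cycle therefore takes time $\log(1+\bvec_\ell\cdot\pvec)$, and it acts on the amplitude and gap $\pvec=(p_1,p_2)$ by
\begin{equation}\label{eq:map}
\pvec\mapsto\frac{A_\ell\,\pvec}{1+\bvec_\ell\cdot\pvec},\qquad
A_\ell=\begin{bmatrix}\Theta&\frac{2\alpha\ell-1}{2\ell-1}\\[3pt]0&\frac{2\ell+1}{2\ell-1}\end{bmatrix},\qquad
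\bvec_\ell=\left(\frac{2\alpha n}{2n-1},\frac{2\alpha\ell}{2\ell-1}\right).
\end{equation}
For a single group, the same calculation gives $p_1\mapsto\Theta p_1/(1+\frac{2\alpha n}{2n-1}p_1)$.

The half-cycle maps of the smooth system converge to these maps in $C^1$, locally uniformly for $p_1,p_2>0$ (for $p_1>0$ in the case of one group). To see this, note that along the limiting orbit the coordinates vanish one at a time. Each time, the two one-sided velocities of the vanishing coordinate are nonzero and have the same sign. Away from these crossings, $F$ converges in $C^1$.

Near a crossing of $y_i$, the component $F_i$ is bounded away from zero, because up to $o(1)$ it is a convex combination of its two one-sided limits. We may thus use $y_i$ as the independent variable in $dy_j/dy_i=F_j/F_i$ and $dt/dy_i=1/F_i$. The right sides and their derivatives in the \emph{other} coordinates are uniformly bounded, and for each $y_i\ne0$ they converge uniformly in those coordinates. By dominated convergence and Gronwall's inequality, the transition maps between levels of $y_i$, including the level $0$, converge in $C^1$, and the transit times converge. A half cycle is a finite composition of these transitions and of the passages between crossings.

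\paragraph{Transverse multipliers.}
As in \cite[Lemma 2]{BKS}, the zero-sum vectors supported on one group of cells form an invariant subspace of the linearization. By \eqref{eq:diff}, the corresponding Floquet multiplier is
\[
\exp\oint(\sech^2v-\eps)\,d\tau\qquad\text{or}\qquad\exp\oint(-a\sech^2u-\eps)\,d\tau,
\]
for an inhibitory group with activity $v$ or for the excitatory cells, respectively. The second is always less than $1$.

Consider a periodic orbit that converges to an orbit of the kind just described. In the limit, only the crossings contribute to the integrals of $\sech^2$. Suppose a group of $q$ inhibitory cells crosses zero while $\ell$ others have yet to cross. On $|\eps v|\le r$, with $r$ small, we have $|v'|=1+2\ell+(q-1)\sigma(v)+O(r)+o(1)$, after reflecting if necessary. Letting $\eps\to0$ and then $r\to0$, this crossing contributes
\begin{equation}\label{eq:crossing}
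\int\sech^2v\,d\tau\to\int_0^2\frac{d\sigma}{1+2\ell+(q-1)\sigma}.
\end{equation}
In the same way, each crossing of $u$ contributes
\[
a\int\sech^2u\,d\tau\to\int_0^2\frac{a\,d\eta}{a+(n-a)\eta}=\log\Lambda_{n_E-1}.
\]

\begin{proof}[Proof of Proposition \ref{prop:sync}]
We first show that every synchronous periodic orbit $(u,v)$ meets $\Sigma$. If one does not, then $|u|<R_1$ along it, by Proposition \ref{prop:half}(i). Whenever $v\le-K$, we have $u'\ge a/2-\eps R_1\ge a/4$, so such an excursion lasts at most $8R_1/a$. By the speed bound and odd symmetry, $|v|\le K+32nR_1/a$. The orbit therefore lies in a rectangle that does not depend on $\eps$. However, the planar vector field $f$ satisfies
\[
\operatorname{div}(f\cosh u\cosh v)=\left[1-a-\eps(2+u\tanh u+v\tanh v)\right]\cosh u\cosh v,
\]
which is positive on this rectangle for small $\eps$. This contradicts Dulac's criterion.

On the synchronous points of $\Sigma$, the return map is a self-map of the interval $c_0\le p_1\le2n$. It converges in $C^1$ to the second iterate of the one-group map. That iterate has positive derivative, and its only positive fixed point is $p_1=1-a$, where the derivative is $\Theta^{-2}<1$. For small $\eps$, the return map is therefore increasing and has exactly one fixed point, which attracts the whole interval. At $p_1=1-a$ each half cycle takes time $\log\Theta$. This gives the limits of the period and of $\rho_1$. The limits of $\rho_E$ and $\rho_I$ follow from the crossing integrals, with $q=n$ and $\ell=0$ in \eqref{eq:crossing}.
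\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:solitary}]
On the subspace $v_1=\dots=v_{n-1}$, consecutive half cycles have $\ell=1$ and $\ell=n-1$. By \eqref{eq:map}, the limiting return map is $\pvec\mapsto A\pvec/(1+\bvec\cdot\pvec)$, and the return time is $\log(1+\bvec\cdot\pvec)$. Here $A=A_{n-1}A_1$, and $\bvec=\bvec_1+A_1^T\bvec_{n-1}$ is positive.

The matrix $A$ is upper triangular, with diagonal entries $\Theta^2$ and $\Theta_c^2$ and with $A_{12}>0$. Since $\Theta<\Theta_c$, its eigenvector $(A_{12},\Theta_c^2-\Theta^2)$ for the eigenvalue $\Theta_c^2$ is positive. The multiple $\pvec$ of this vector with $1+\bvec\cdot\pvec=\Theta_c^2$ is a fixed point. The derivative there is $(A-\pvec\bvec^T)/\Theta_c^2$, whose eigenvalues $\Theta_c^{-2}$ and $\Theta^2/\Theta_c^2$ lie in $(0,1)$. By $C^1$ convergence, the smooth system has a nearby periodic orbit whose nontrivial multipliers within the subspace are less than $1$ in modulus. Its period tends to $2\log\Theta_c$.

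It remains to check the multiplier for the group of $n-1$ cells. By \eqref{eq:crossing}, with $q=n-1$ and $\ell=0,1$, it tends to
\[
\frac1{\Theta_c^2}\left(\frac{(2n-3)(2n-1)}3\right)^{1/(n-2)} .
\]
For $n=4$, the second factor is $\sqrt{35/3}<21/5=\Theta_c^2$. The integrals \eqref{eq:crossing} decrease with $q$, so for $n\ge5$ it is at most $21^{1/3}<3<\Theta_c^2$.
\end{proof}

\section{Proof of Proposition \ref{prop:outer}}\label{app:outer}

We use the notation of section \ref{sec:gaps}. Since $D'=\chi D$, identity \eqref{eq:identity} gives
\[
(D\bar\sigma)'=-(1+b-n\eta)D'-\eps\psi D .
\]
The function $D$ is increasing, and it is bounded by Proposition \ref{prop:gap}. Integrating over $J$, we find that for any gap,
\begin{equation}\label{eq:G}
G=3-\int_JbD'\,d\tau+o(1).
\end{equation}
Let $G_1$ and $G_2$ be the growth factors of $d_1$ in the two half cycles, and let $\delta$ be the value of $d_1$ at the instant between them. Recall that $\nu=(2n-1)/(2n-3)$, and put $c_n=\log(2n-3)/(2n-3)$.

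\paragraph{First half cycle.}
Here $b\ge(n-2)\sigma_2$. Writing $\sigma_2=2-(2-\sigma_2)$ in \eqref{eq:G}, we obtain
\[
(2n-3)G_1\le2n-1+(n-2)\int_J(2-\sigma_2)D'\,d\tau+o(1).
\]
We have $D'=(\sigma_2-\sigma_1)e^{\eps\tau}/d(0)\le\sigma_2G_1/\delta$. In the window of $v_2$, we also have $-v_2'\ge1+(n-2)\sigma_2-o(1)$. By \eqref{eq:window},
\[
\int_J(2-\sigma_2)\sigma_2\,d\tau\le\int_0^2\frac{d\sigma}{1+(n-2)\sigma}+o(1)=\frac{\log(2n-3)}{n-2}+o(1).
\]
It follows that
\begin{equation}\label{eq:G1}
G_1\le\frac{\nu}{1-c_n/\delta}+o(1)\qquad\text{for }\delta\ge1 .
\end{equation}

\paragraph{Second half cycle.}
We reflect the solution, reverse the labels, and restart the clock. The gap is now $d=v_n-v$, where $v=v_2=\dots=v_{n-1}$, and $d(0)=\delta$. Since $b\ge(n-3)\sigma(v)$,
\[
\frac b{3+b}\ge\phi(v):=\frac{(n-3)\sigma(v)}{3+(n-3)\sigma(v)} .
\]
Let $\tau_*$ be the end of the window of $v$, and let $\delta_1=\delta e^{-\eps\tau_*}\le\delta$. Throughout the window we have $0<-v'\le(1+o(1))(3+b)$ and $d\ge\delta_1$, and hence
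\[
D'=\frac{e^{\eps\tau}}\delta\left[\sigma(v+d)-\sigma(v)\right]\ge e^{-8\eps L}\,\frac{\sigma(v+\delta_1)-\sigma(v)}{\delta_1}.
\]
Changing variables from $\tau$ to $v$ gives
\[
\int_JbD'\,d\tau\ge(1-o(1))\int_{-L}^L\phi(v)\frac{\sigma(v+\delta_1)-\sigma(v)}{\delta_1}\,dv .
\]
The integrand is at most $\phi(v)$ for $v<0$, and at most $\sech^2v$ for $v>0$. We may therefore extend the integral to $\R$, with an error $o(1)$ that is uniform in $\delta_1$. The extended integral is $h(\delta_1)/\delta_1$, where
\[
h(x)=\int_\R\phi(v)\left[\sigma(v+x)-\sigma(v)\right]dv .
\]
Now $h(0)=0$, and $dh/dx=\int_\R\phi(v-x)\sech^2v\,dv$ is positive and decreasing. Thus $h(\delta_1)/\delta_1\ge h(\delta)/\delta\ge h(1)\min(1,1/\delta)$, and \eqref{eq:G} gives
\begin{equation}\label{eq:G2}
G_2\le3-h(1)\min(1,1/\delta)+o(1).
\end{equation}

\paragraph{The product.}
For $\delta\le1$, we combine \eqref{eq:G2} with $G_1\le\Lambda_{n-1}+o(1)$. For $\delta\ge1$, we combine it with \eqref{eq:G1}, and note that $(3-h(1)/\delta)/(1-c_n/\delta)$ is monotone in $1/\delta$. In both cases,
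\begin{equation}\label{eq:product}
G_1G_2\le\max\left\{\Lambda_{n-1}(3-h(1)),\ \nu\,\frac{3-h(1)}{1-c_n},\ 3\nu\right\}+o(1).
\end{equation}
To evaluate $h(1)$, we substitute $p=\sigma(v)/2$, and write $k=2(n-3)/3$ and $\zeta=e^2-1$:
\[
h(1)=\int_0^1\frac{k\zeta p\,dp}{(1+kp)(1+\zeta p)}=\frac{\zeta\log(1+k)-2k}{\zeta-k}.
\]
This increases with $n$. It exceeds $0.54$ at $n=5$, and it exceeds $0.79$ at $n=7$.

Using $h(1)>0.54$, the three terms in \eqref{eq:product} are less than $4.27$, $4.39$, and $3.86$ for $n=5$. They are less than $3.98$, $3.98$, and $3.67$ for $n=6$.

For $n\ge7$, we have $3c_n\le3c_7<0.66<h(1)$, so the second term is less than $3\nu$. In addition,
\[
\log\frac{\Lambda_{n-1}}\nu\le\frac{\log(2n-1)-1}{n-1}\le\frac{\log13-1}6<\log1.3,
\]
so the first term is less than $1.3\cdot2.21\,\nu<3\nu$. The maximum is therefore $3\nu=\Theta_c^2$, which completes the proof.

\end{document}
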